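\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Minimal Degree Standard Identity on $M_nE^m$ over Any Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least degree of a standard identity of the ring of $n\times n$ matrices over the $m$-generated Grassmann algebra, for all $n,m\geq 2$ and over every field. In characteristic zero it is $2\lfloor m/2\rfloor+4n-4$, as conjectured by Bal\'azs and M\'esz\'aros. In characteristic $p>2$ it is the smaller of this number and $(2n-1)p+1$. The upper bounds come from identities of generic matrices with anticommuting entries, and the lower bound from evaluating signed sums of Eulerian trails as Gaussian integrals.
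\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the Amitsur--Levitzki theorem \cite{AL}, the least degree of a standard identity of $n\times n$ matrices over a nonzero commutative ring is $2n$. S. Rosset \cite{R} proved that this identity holds by applying the Cayley--Hamilton theorem to the square of a matrix with anticommuting entries. We build on his idea to find the corresponding degree for matrices over a Grassmann algebra.

Fix a nonzero commutative ring $R$ with identity. Let $E^m$ be the Grassmann algebra over $R$ with generators $v_1,\dots,v_m$ and relations $v_i^2=0$, $v_iv_j=-v_jv_i$. The standard polynomial of degree $k$ is
\[
s_k(z_1,\dots,z_k)=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,z_{\pi(1)}\cdots z_{\pi(k)}.
\]
We write $k_R(n,m)$ for the least $k$ such that $s_k$ vanishes identically on the matrix ring $M_nE^m$. If $m\leq 1$ or $R$ has characteristic $2$, then $E^m$ is commutative and $k_R(n,m)=2n$.

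The study of $k_R(n,m)$ was started by M\'arki, Meyer, Szigeti and van Wyk \cite{MMSzW}. Frenkel \cite{F} lowered their upper bounds to
\[
2n\left(\left\lfloor \tfrac m2\right\rfloor+1\right)
\qquad\text{and}\qquad
2\left\lfloor\tfrac{n^2+1}{2}\right\rfloor+2\left\lfloor\tfrac m2\right\rfloor,
\]
and showed that the second is sharp for $n\leq 2$ in characteristic zero. Bal\'azs and M\'esz\'aros \cite{BM} extended Swan's graph-theoretic method \cite{S} to prove that $s_{4n-2}$ is an identity of $M_nE^2$ and $M_nE^3$ for $n\geq 2$. They also proved the lower bound $2\lfloor m/2\rfloor+4n-4$ for $n,m\geq 2$, and conjectured that it is always the exact value \cite[Conj.~1.3]{BM}. Their lower bound rests on the nonvanishing of an integer which is essentially a product of factorials, so it requires the characteristic to be zero or large in terms of $n$ and $m$. We prove the following two theorems.

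\begin{thm}\label{thm:lower}
Let $n\geq 2$ and let $\ell$ be even with $2\leq \ell\leq m$. Suppose that the characteristic of $R$ is zero, or is an odd prime $p$ with $\ell+4n-5\leq (2n-1)p$. Then $s_{\ell+4n-5}$ is not an identity of $M_nE^m$.
\end{thm}

\begin{thm}\label{thm:upper}
Let $n\geq 2$ and $m\geq 0$.
\begin{enumerate}
\item For every $R$, the standard identity of degree $2\lfloor m/2\rfloor+4n-4$ holds in $M_nE^m$.
\item If the characteristic of $R$ is an odd prime $p$, then so does the standard identity of degree $(2n-1)p+1$.
\end{enumerate}
\end{thm}

The characteristic zero case of Theorem \ref{thm:lower} is \cite[Thm.~1.1]{BM}; what is new there is the range in characteristic $p$. Taking $\ell$ as large as allowed, we see that the bounds match.

\begin{cor}\label{cor:main}
For all $n,m\geq 2$,
\[
k_R(n,m)=
\begin{cases}
2\left\lfloor\frac m2\right\rfloor+4n-4&\text{in characteristic }0,\\[1mm]
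\min\left\{2\left\lfloor\frac m2\right\rfloor+4n-4,\ (2n-1)p+1\right\}&\text{in prime characteristic }p>2.
\end{cases}
\]
\end{cor}

Thus the conjecture of \cite{BM} is true in characteristic zero, and in characteristic $p>2$ it is true exactly until its value exceeds $(2n-1)p+1$. Now let $E$ be the Grassmann algebra on infinitely many generators over a field of characteristic $p>2$. A general theorem of Kemer \cite{K} implies that $M_nE$ satisfies some standard identity. Letting $m$ grow in Corollary \ref{cor:main} shows that the least degree of such an identity is $(2n-1)p+1$.

Section \ref{sec:reformulation} translates the problem into one about two generic matrices. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower} and Theorem \ref{thm:upper} in Section \ref{sec:upper}. These two sections are independent, so a reader interested only in the conjecture may skip Section \ref{sec:lower}. Appendix \ref{appendix} contains the proof of Prop.~\ref{prop:equivalence}.

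\section{Reformulation by generic matrices}\label{sec:reformulation}

A matrix over a supercommutative ring is called \emph{even} or \emph{odd} if all its entries are. Rosset's proof, as developed in \cite{I,P}, concerns one generic odd matrix. We need a generic even matrix as well. Let
\[
\mathcal C=\Z[y_{ij}]\otimes\Lambda(x_{ij}),\qquad X=(x_{ij}),\qquad Y=(y_{ij}),
\]
where $i,j\in[n]=\{1,\dots,n\}$ and $\Lambda$ denotes the exterior algebra. For $d,\ell\geq 0$ put
\begin{equation}\label{eq:W}
W_{d,\ell}=\sum_{\ell_0+\dots+\ell_d=\ell}(-1)^{\ell_1+\ell_3+\ell_5+\cdots}\;Y^{\ell_0}XY^{\ell_1}X\cdots XY^{\ell_d}\in M_n\mathcal C.
\end{equation}
In terms of the power series $A=(1-Y)^{-1}$ and $B=(1+Y)^{-1}$,
\begin{equation}\label{eq:AB}
\sum_{\ell\geq 0}W_{2r,\ell}=(AXBX)^rA,\qquad
\sum_{\ell\geq 0}W_{2r+1,\ell}=AX(BXAX)^rB.
\end{equation}

Let $G\subseteq[n]^2$ be an ordered set of $d$ directed edges and let $x_G$ be the product of the corresponding $x_{ij}$. For a homogeneous $f\in\Z[y_{ij}]$ of degree $\ell$ define
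\[
S(G,f)=f(\partial/\partial y_{ij})\big(\text{coefficient of $x_G$ in $W_{d,\ell}$}\big)\in M_n\Z .
\]
If $f$ is a monomial, regard its factors as $\ell$ further edges. Then $S(G,f)_{st}$ is, up to sign, the signed number of Eulerian trails from $s$ to $t$ studied in \cite{BM}. The next statement is their Prop.~2.1 in our notation, with the ring $R$ taken into account.

\begin{prop}\label{prop:equivalence}
The polynomial $s_k$ is an identity of $M_nE^m$ if and only if $S(G,f)$ vanishes in $M_nR$ whenever $|G|+\deg f=k$ and $\deg f\leq m$.
\end{prop}

Both bounds use the following standard form of Rosset's observation.

\begin{lem}\label{lem:rosset}
If $U,V$ are odd $n\times n$ matrices over a supercommutative $\Q$-algebra, then
\[
\det(1-tUV)\det(1-tVU)=1,\qquad \det(1-tU^2)=1.
\]
Consequently $\det(U^2)=0$, $U^{2n}=0$ and $\adj(-U^2)=U^{2n-2}$.
\end{lem}

\begin{proof}
Moving an odd factor past $2r-1$ others gives $\tr (UV)^r=-\tr (VU)^r$, and hence $\tr U^{2r}=0$, for $r\geq 1$. The displayed equations follow from the formula $\det(1-tM)=\exp(-\sum_{r\geq 1} t^r\tr M^r/r)$. For the last two claims compare the coefficients of $t^n$ and $t^{n-1}$ in $\adj(1-tU^2)=\sum_r t^rU^{2r}$.
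\end{proof}

\begin{rem}\label{rem:parity}
As noted in \cite[Sec.~4]{F}, the identity $s_k$ implies $s_{k+1}$. For even $k$ the two are equivalent, because substituting $1$ for the first variable of $s_{k+1}$ gives $s_k$.
\end{rem}

\section{Lower bound}\label{sec:lower}

The graphs used in \cite{BM} have a vertex of large degree, which produces the factorials. We spread the edges along a path instead. Throughout this section $n\geq 2$, and the index $n+1$ stands for $1$ (so $3$ stands for $1$ if $n=2$). Let $G_0$ consist of the $4n-6$ edges
\[
(2,2),\ (2,3)\quad\text{and}\quad (i,i-1),\ (i,i),\ (i-1,i+1),\ (i,i+1)\qquad(i=3,\dots,n),
\]
in this order. Appending $(1,2)$ to $G_0$ gives $G'$, and appending $(1,3)$ gives $G''$. For a homogeneous $f\in\Z[y_{ij}]$ put
\[
T(f)=S(G',y_{13}f)_{22}-S(G'',y_{12}f)_{22}.
\]

\begin{thm}\label{thm:value}
Let $r_0,\dots,r_{n-1}\geq 0$ be integers with $r_0$ even, and let
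\[
f=y_{11}^{r_0}\,y_{nn}\prod_{i=1}^{n-1}(y_{i,i+1}y_{i+1,i}-y_{ii}y_{i+1,i+1})^{r_i}.
\]
Then $T(f)=\pm C_1C_2\cdots C_{n-1}$, where
\begin{align*}
C_1&=2\,(r_1+1)!\,(r_0+r_1+2)!\,\frac{(r_0+1)(r_1+1)+2}{(r_0+1)(r_0+3)},\\
C_i&=(r_i+1)\,(r_i+1)!\,\frac{(r_{i-1}+r_i+3)!}{(r_{i-1}+3)!}\qquad(i\geq 2).
\end{align*}
\end{thm}

We write $T(f)$ as a Gaussian integral in even and odd variables, integrate out the odd ones, and compute what remains by induction on $n$. Representing resolvents by such integrals is the supersymmetry method of mathematical physics, see \cite{E}. For the rules of Berezin integration see \cite{B}.

\subsection{Notations}

To each $i\in[n]$ attach a column $u_i=(\alpha_i,\beta_i)^{\mathsf T}$ and a row $w_i=(\bar\alpha_i,\bar\beta_i)$ of even variables, and a column $\psi_i$ and a row $\bar\psi_i$ of two odd variables each. The determinant of two columns, or of two rows, is denoted by $[\,\cdot\,,\cdot\,]$. With $\sigma=\diag(1,-1)$ define
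\begin{gather*}
\rho_i=w_iu_i,\qquad \tau_i=w_i\sigma u_i,\qquad \Delta_i=[w_i,w_{i+1}][u_i,u_{i+1}],\\
\theta_{ij}=w_i\psi_j+\bar\psi_iu_j,\qquad \hat y_{ij}=w_i\sigma u_j-\bar\psi_i\sigma\psi_j .
\end{gather*}
The ordered product of the $\theta_{ij}$ over $G$ is denoted by $\theta_G$.

For a polynomial $F$ in the even variables, possibly with coefficients in an exterior algebra, let
\[
\langle F\rangle=\int F\exp\Big(-\sum_i\rho_i\Big)\,du\,dw .
\]
The integral is over $\mathbb C^{2n}$, with the bar read as complex conjugation, and is normalized by $\langle 1\rangle=1$. Thus the pairs $(\alpha_i,\bar\alpha_i)$, $(\beta_i,\bar\beta_i)$ are independent, with moments $\langle\alpha_i^q\bar\alpha_i^r\rangle=\langle\beta_i^q\bar\beta_i^r\rangle=\delta_{qr}\,q!$. Integration over $u_i,w_i$ only is written $\langle\,\cdot\,\rangle_i$.

The integral of a partial derivative is zero. So the integral is unchanged if we apply to the whole integrand, weight included, the exponential of a divergence-free vector field with nilpotent coefficients. In particular we may shift the variables by even nilpotent constants. We may also multiply the $u_i$, and independently the $w_i$, by even matrices of determinant $1$ that are congruent to $1$ modulo nilpotents.

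Finally, for a polynomial $F$ in all the variables put
\[
\E[F]=\Big\langle\int F\exp\Big(-\sum_i\bar\psi_i\psi_i\Big)\,d\psi\,d\bar\psi\Big\rangle .
\]
The inner Berezin integral takes the coefficient of the product of all $4n$ odd variables, ordered so that $\E[1]=1$.

\subsection{An integral formula}

\begin{lem}\label{lem:wick}
If $|G|$ is odd and $\deg f$ is even, then
\[
2\,S(G,f)_{st}=-\E\big[\theta_G\,f(\hat y_{ij})\,w_t\psi_s\big].
\]
\end{lem}

\begin{proof}
Let $L=\sum_{i,j}(y_{ij}\hat y_{ij}+x_{ij}\theta_{ij})$. We compute $\E[\exp(L)\,w_t\psi_s]$ as a power series in the $y_{ij}$ and $x_{ij}$. The total exponent, including both weights, is a sum of two parts. One involves only the first coordinates of $u_i,w_i,\psi_i,\bar\psi_i$, and the other only the second coordinates. Collect the first coordinates into vectors $\alpha,\bar\alpha,\phi,\bar\phi$ of length $n$. Their part is
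\begin{multline*}
-\bar\alpha A^{-1}\alpha-\bar\phi B^{-1}\phi+\bar\alpha X\phi-\bar\phi X\alpha\\
=-(\bar\phi-\bar\alpha XB)B^{-1}(\phi+BX\alpha)-\bar\alpha(A^{-1}+XBX)\alpha .
\end{multline*}
Shift $\phi$ and $\bar\phi$ and use the usual Gaussian formulas. The exponential of this part has integral $z_1=\det(B^{-1})/\det(A^{-1}+XBX)$. With the extra factor $\bar\alpha_t\phi_s$ the integral is
\[
-z_1\big(BX(A^{-1}+XBX)^{-1}\big)_{st}=z_1\sum_r(-1)^{r+1}\big(BX(AXBX)^rA\big)_{st}.
\]
For the second coordinates the same formulas hold with $A$ and $B$ interchanged, that is, with $-Y$ in place of $Y$. Call the corresponding factor $z_2$. Lemma \ref{lem:rosset} for $U=AX$, $V=BX$ gives $z_1z_2=1$. Hence by \eqref{eq:AB},
\[
\E[\exp(L)\,w_t\psi_s]=2\sum_{r}\sum_{\ell\text{ even}}(-1)^{r+1}(W_{2r+1,\ell})_{st}.
\]
If $|G|=2r+1$, then $\prod_{(i,j)\in G}x_{ij}\theta_{ij}=(-1)^rx_G\theta_G$. It remains to take the coefficient of $x_G$, apply $f(\partial/\partial y_{ij})$ and set $Y=0$.
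\end{proof}

\begin{prop}\label{prop:even}
Let $\Delta=\Delta_2\cdots\Delta_{n-1}$, so that $\Delta=1$ if $n=2$. If $\deg f$ is odd, then
\[
T(f)=\pm\big\langle(\rho_1\tau_2-\tau_1\rho_2)\,\Delta\,f(w_i\sigma u_j)\big\rangle .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:wick},
\[
2T(f)=-\E\big[\theta_{G_0}\,(\theta_{12}\hat y_{13}-\theta_{13}\hat y_{12})\,f(\hat y_{ij})\,w_2\psi_2\big].
\]

\emph{Step 1: reduction to six odd variables.} In the Berezin integral we may work over the field of rational functions of the even variables. Put
\[
\xi=(\psi_2\ \psi_3)(u_2\ u_3)^{-1},\qquad \psi_j'=\psi_j-\xi u_j,\qquad \bar\psi_i'=\bar\psi_i+w_i\xi,\qquad \eta=\bar\psi_1' .
\]
Then $\xi$ is an odd $2\times2$ matrix, $\psi'_2=\psi'_3=0$ and $\theta_{ij}=w_i\psi_j'+\bar\psi_i'u_j$. As new odd coordinates take the entries of $\xi$ and $\eta$, together with the $4n-6$ entries of
\begin{equation}\label{eq:primed}
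\bar\psi'_2,\dots,\bar\psi'_n,\qquad\psi'_4,\dots,\psi'_{n+1}.
\end{equation}
The change of coordinates is block triangular, and the product of the old coordinates is $\pm[u_2,u_3]^2$ times the product of the new ones.

Multiply the factors of $\theta_{G_0}$ two at a time. First, $\theta_{22}\theta_{23}$ is $[u_2,u_3]$ times the product of the entries of $\bar\psi'_2$. Modulo the coordinates already obtained, $\theta_{i,i-1}\theta_{ii}$ is $[u_{i-1},u_i]$ times the product of the entries of $\bar\psi'_i$. In the same way $\theta_{i-1,i+1}\theta_{i,i+1}$ is $[w_{i-1},w_i]$ times the product of the entries of $\psi'_{i+1}$. Therefore $\theta_{G_0}$ equals $\pm[u_2,u_3]\Delta$ times the product of all the coordinates \eqref{eq:primed}.

In the other factors we may now set those coordinates to zero, so that $\psi_j=\xi u_j$ and $\bar\psi_i=-w_i\xi+\delta_{i1}\eta$. With
\[
P=1-\xi^2,\qquad Q=\sigma+\xi\sigma\xi,\qquad \tilde w_i=w_iQ-\delta_{i1}\eta\sigma\xi
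\]
we get $\hat y_{ij}=\tilde w_iu_j$ and $\theta_{1j}=\eta u_j$, hence $\theta_{12}\hat y_{13}-\theta_{13}\hat y_{12}=[\eta,\tilde w_1][u_2,u_3]$. The powers of $[u_2,u_3]$ cancel, and
\begin{multline}\label{eq:six}
2T(f)=\pm\int \exp\Big(-\sum_iw_iPu_i-\eta\xi u_1\Big)\\
\times\Delta\,f(\tilde w_iu_j)\,[\eta,\tilde w_1]\,(w_2\xi u_2)\;d\eta\,d\xi\,du\,dw .
\end{multline}

\emph{Step 2: removing the odd variables from $f$.} Write
\[
\xi=\begin{pmatrix}a&b\\c&e\end{pmatrix},\qquad \kappa=beca,\qquad h=\begin{pmatrix}1&be\\ca&1+\kappa\end{pmatrix}.
\]
Direct multiplication gives
\begin{gather*}
P=\begin{pmatrix}1-bc&-ab-be\\-ca-ec&1+bc\end{pmatrix},\qquad
Q=\begin{pmatrix}1-bc&ab-be\\ca-ec&-1-bc\end{pmatrix},\\
Ph=Qh\sigma=\begin{pmatrix}1-bc-\kappa&-ab\\-ec&1+bc\end{pmatrix},\qquad
\xi h=\begin{pmatrix}a(1+bc)&b+abe\\c+eca&e(1-bc)\end{pmatrix}.
\end{gather*}
Both $h$ and $Ph$ have determinant $1$, so in \eqref{eq:six} we may substitute
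\[
u_i\mapsto hu_i,\qquad w_i\mapsto w_i(Ph)^{-1}+\delta_{i1}\eta\sigma\xi Q^{-1}.
\]
This fixes $\Delta$, which does not involve $w_1$. It sends $\tilde w_i$ to $w_i\sigma h^{-1}$, hence $\tilde w_iu_j$ to $w_i\sigma u_j$ and $[\eta,\tilde w_1]$ to $[\eta h,w_1\sigma]$. The exponent becomes $-\sum_i\rho_i-\eta Nu_1$ and $w_2\xi u_2$ becomes $w_2Ku_2$, where
\begin{align*}
N&=\xi h+\sigma\xi h\sigma=\begin{pmatrix}2a(1+bc)&0\\0&2e(1-bc)\end{pmatrix},\\
K&=(Ph)^{-1}\xi h=\begin{pmatrix}a(1+3bc)&b+2abe\\c+2eca&e(1-3bc)\end{pmatrix}.
\end{align*}
Next substitute $\eta\mapsto\eta h^{-1}$. Since $\det h=1$ and $hN=N$, we arrive at
\[
2T(f)=\pm\Big\langle\Delta\,f(w_i\sigma u_j)\int\exp(-\eta Nu_1)\,[\eta,w_1\sigma]\,(w_2Ku_2)\,d\eta\,d\xi\Big\rangle .
\]

\emph{Step 3: the remaining Berezin integral.} The part of $\exp(-\eta Nu_1)[\eta,w_1\sigma]$ of degree two in $\eta=(\eta_1,\eta_2)$ is
\[
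\eta_1\eta_2\,(N_{22}\,\beta_1\bar\beta_1-N_{11}\,\alpha_1\bar\alpha_1).
\]
Among the products of an entry of $N$ and an entry of $K$, only $N_{11}K_{22}$ and $N_{22}K_{11}$ have a term of degree four. In both cases this term is $-4aebc$. So the inner integral is
\[
\pm4(\beta_1\bar\beta_1\alpha_2\bar\alpha_2-\alpha_1\bar\alpha_1\beta_2\bar\beta_2)=\pm2(\rho_1\tau_2-\tau_1\rho_2).\qedhere
\]
\end{proof}

\subsection{The inductive step}

The substitution $y_{ij}\mapsto w_i\sigma u_j$ sends $y_{ii}$ to $\tau_i$ and $y_{i,i+1}y_{i+1,i}-y_{ii}y_{i+1,i+1}$ to $\Delta_i$. For the polynomial $f$ of Theorem \ref{thm:value}, Prop.~\ref{prop:even} therefore says that
\begin{equation}\label{eq:Fn}
T(f)=\pm\langle F_n\rangle,\qquad F_n=(\rho_1\tau_2-\tau_1\rho_2)\,\tau_1^{r_0}\,\tau_n\,\Delta_1^{r_1}\prod_{i=2}^{n-1}\Delta_i^{r_i+1}.
\end{equation}

We need two rules. If $F$ is homogeneous of degree $q$ in $u_i$, then
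\begin{equation}\label{eq:radial}
\langle\rho_iF\rangle_i=(q+2)\langle F\rangle_i ,
\end{equation}
as one checks on monomials. Moreover, for small real $z$,
\begin{equation}\label{eq:transfer}
\big\langle\Delta_i^r\exp(z\tau_{i+1})\big\rangle_{i+1}=r!\,\frac{(\rho_i-z\tau_i)^r}{(1-z^2)^{r+1}}.
\end{equation}
Indeed, the weight $\exp(-\rho_{i+1}+z\tau_{i+1})$ has total mass $(1-z^2)^{-1}$. Under the normalized weight, $\Delta_i=|\alpha_i\beta_{i+1}-\beta_i\alpha_{i+1}|^2$ is the squared modulus of a complex Gaussian variable of variance
\[
\frac{\alpha_i\bar\alpha_i}{1+z}+\frac{\beta_i\bar\beta_i}{1-z}=\frac{\rho_i-z\tau_i}{1-z^2}.
\]

\begin{lem}\label{lem:recursive}
If $n\geq 3$, then $\langle F_n\rangle=-C_{n-1}\langle F_{n-1}\rangle$.
\end{lem}

\begin{proof}
Put $r=r_{n-1}$. The coefficient of $z$ in \eqref{eq:transfer} gives
\[
\langle\Delta_{n-1}^{r+1}\tau_n\rangle_n=-(r+1)\,(r+1)!\,\rho_{n-1}^r\tau_{n-1},
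\]
so $\langle F_n\rangle=-(r+1)\,(r+1)!\,\langle\rho_{n-1}^rF_{n-1}\rangle$. The polynomial $F_{n-1}$ is homogeneous of degree $r_{n-2}+2$ in $u_{n-1}$, also when $n=3$. By \eqref{eq:radial}, removing $\rho_{n-1}^r$ produces the factor $(r_{n-2}+r+3)!/(r_{n-2}+3)!$.
\end{proof}

\subsection{The initial step}

\begin{lem}\label{lem:initial}
$\langle F_2\rangle=C_1$.
\end{lem}

\begin{proof}
Put $r=r_1$. By \eqref{eq:transfer} and \eqref{eq:radial},
\begin{align*}
\langle\Delta_1^r\tau_2^2\rangle_2&=r!\,\big(2(r+1)\rho_1^r+r(r-1)\rho_1^{r-2}\tau_1^2\big),\\
\langle\Delta_1^r\rho_2\tau_2\rangle_2&=-r!\,r(r+3)\,\rho_1^{r-1}\tau_1 .
\end{align*}
Hence $\langle F_2\rangle=2\,(r+1)!\,\langle\rho_1^{r+1}\tau_1^{r_0}+r\rho_1^{r-1}\tau_1^{r_0+2}\rangle$. Since $\langle\exp(z\tau_1)\rangle=(1-z^2)^{-1}$, we have $\langle\tau_1^q\rangle=q!$ for even $q$, and then \eqref{eq:radial} gives $\langle\rho_1^k\tau_1^q\rangle=(k+q+1)!/(q+1)$. Thus
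\[
\langle F_2\rangle=2\,(r+1)!\,(r_0+r+2)!\,\Big(\frac1{r_0+1}+\frac r{r_0+3}\Big)=C_1.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

Theorem \ref{thm:value} follows from \eqref{eq:Fn} and Lemmas \ref{lem:recursive} and \ref{lem:initial}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The graphs $G'$ and $G''$ have $4n-5$ edges. By Prop.~\ref{prop:equivalence} and Theorem \ref{thm:value} it suffices to choose the $r_i$, with $r_0$ even, so that
\[
\ell=\deg f+1=2+r_0+2(r_1+\dots+r_{n-1})
\]
and $C_1\cdots C_{n-1}\neq0$ in $R$. In characteristic zero any such choice works.

In characteristic $p$, start with all $r_i=0$. Raise $r_0$ in steps of two up to $p-1$. Then raise $r_1$ in steps of one up to $p-2$, then $r_2$ up to $p-2$, and so on. In this way $\ell$ runs through all even numbers from $2$ to
\[
p+1+2(n-1)(p-2)=(2n-1)p-(4n-5).
\]
We check that every $C_i$ is prime to $p$ at every stage.

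If $r_1=0$, then $C_1=2(r_0+2)\,r_0!$. This is prime to $p$ because $r_0$ is even and less than $p$. If $r_1>0$, then $r_0=p-1$ and
\[
C_1=2\,(r_1+1)!\cdot\frac{(p+r_1+1)!}{p}\cdot\frac{p(r_1+1)+2}{p+2},
\]
which is prime to $p$ because $r_1+1<p$.

Now let $i\geq2$. If $r_i=0$, then $C_i=1$. Otherwise $r_{i-1}=p-2$, and
\[
C_i=(r_i+1)\,(r_i+1)!\,(p+2)(p+3)\cdots(p+r_i+1)
\]
is prime to $p$ because $r_i+1<p$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We prove two facts about the matrices $W_{d,\ell}$. They vanish for $d\geq 4n-4$, whatever $\ell$ is. For $d+\ell=(2n-1)p+1$ their entries lie in the ideal generated by $p$ and the $y_{ij}^p$.

\subsection{A nilpotency theorem}

\begin{thm}\label{thm:nil}
Let $n\geq2$. If $U$ is an odd and $D$ is an even $n\times n$ matrix over a supercommutative $\Q$-algebra, then
\[
(DU^2)^{2n-2}=0.
\]
\end{thm}

Lemma \ref{lem:rosset} alone leads to the exponent $2n-1$. The next lemma lowers it by one.

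\begin{lem}\label{lem:annihilate}
Let $n\geq2$. Over $\Q$, every entry of the symmetric power $\Sym^{n-1}(X^2)$ annihilates $X^{2n-2}$.
\end{lem}

\begin{proof}
Up to nonzero constants, these entries are the coefficients of $(wX^2u)^{n-1}$, viewed as a polynomial in a row $w$ and a column $u$ of length $n$. So we must show that
\[
(wX^2u)^{n-1}\,X^{2n-2}=0\qquad\text{for all }u,w\in\Q^n.
\]
By Zariski density and homogeneity we may assume $wu=1$. Conjugate $X$ by a matrix whose first column is $u$ and whose other columns span $\ker w$. The result is again a generic odd matrix, so we may assume that
\[
wX^2u=(X^2)_{11}=\sum_{i=2}^nx_{1i}x_{i1}.
\]
The $(n-1)$-th power of this element is $(n-1)!\prod_{i=2}^nx_{1i}x_{i1}$. It annihilates $x_{1i}$ and $x_{i1}$ for all $i\geq 2$. In the factor $X^{2n-2}$ we may therefore replace $X$ by the block diagonal matrix with blocks $x_{11}$ and $X'=(x_{ij})_{i,j\geq2}$. Now $x_{11}^{2n-2}=0$ since $n\geq2$, and $(X')^{2n-2}=0$ by Lemma \ref{lem:rosset} in size $n-1$.
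\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
We may assume that $U=X$ and that the entries of $D$ are independent commuting indeterminates. Lemma \ref{lem:rosset} for the odd matrices $DX$ and $X$ gives
\[
q(t):=\det(1-tDX^2)^{-1}=\det(1-tXDX).
\]
The same lemma gives $\det(D)\det(XDX)=\det\big((DX)^2\big)=0$, so $\det(XDX)=0$. Hence $q(t)$ is a polynomial of degree at most $n-1$. Since $\det(1-tM)^{-1}=\sum_rt^r\tr\Sym^r(M)$ for an even matrix $M$, the coefficient of $t^{n-1}$ in $q(t)$ is
\[
q_{n-1}=\tr\big(\Sym^{n-1}(D)\,\Sym^{n-1}(X^2)\big).
\]
By Lemma \ref{lem:annihilate}, $q_{n-1}X^{2n-2}=0$. Now consider
\[
\sum_{r\geq0}t^r(DX^2)^r=q(t)\,\adj(1-tDX^2).
\]
Both factors on the right have degree at most $n-1$ in $t$. Comparing the coefficients of $t^{2n-2}$ and using $\adj(-X^2)=X^{2n-2}$, we obtain
\[
(DX^2)^{2n-2}=q_{n-1}\adj(-DX^2)=q_{n-1}\,X^{2n-2}\adj(D)=0.\qedhere
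\]
\end{proof}

\begin{cor}\label{cor:vanish}
If $n\geq2$ and $d\geq4n-4$, then $W_{d,\ell}=0$ for all $\ell$.
\end{cor}

\begin{proof}
As $\mathcal C$ is torsion-free, we may work over $\Q$. By \eqref{eq:AB}, the series $\sum_\ell W_{d,\ell}$ has $(AXBX)^{2n-2}$ as a left factor. But $AXBX=DU^2$ for $D=AB^{-1}$ and $U=BX$.
\end{proof}

\subsection{Odd characteristic}

\begin{prop}\label{prop:frobenius}
Let $p$ be an odd prime and $d+\ell=(2n-1)p+1$. Then the entries of $W_{d,\ell}$ lie in the ideal of $\mathcal C$ generated by $p$ and the $y_{ij}^p$.
\end{prop}

\begin{proof}
Adjoin to $\mathcal C/p\mathcal C$ an element $\epsilon$ with $\epsilon^2=1$ that commutes with the $y_{ij}$ and anticommutes with the $x_{ij}$. The resulting ring is free over its central subring $\F_p[y_{ij}]$. We give it the parity grading in which $\epsilon$ and the $x_{ij}$ are odd. By \eqref{eq:W}, the matrix $Z=\epsilon Y+X$ satisfies
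\[
Z^k=\sum_{d+\ell=k}\epsilon^\ell\,W_{d,\ell}.
\]
Write $\det(t-Y^2)=\sum_{i=0}^nc_it^{n-i}$ and put
\[
H=\sum_{i=0}^{n-1}c_i^p\,Z^{(2n-2i-1)p+1}.
\]
We claim that the entries of $H$ are divisible by $(\det Y)^p$. This implies the proposition, because $c_0=1$, while $(\det Y)^p$ and $c_1^p,\dots,c_{n-1}^p$ lie in the ideal generated by the $y_{ij}^p$.

\emph{Step 1: making $Y$ diagonal.} Let $g=(g_{ij})$ and $\lambda_1,\dots,\lambda_n$ be indeterminates, and let $\mathcal O$ be the localization of $\F_p(g_{ij},\lambda_2,\dots,\lambda_n)[\lambda_1]$ at $(\lambda_1)$. Map $\F_p[y_{ij}]$ to $\mathcal O$ by $Y\mapsto g\diag(\lambda_1,\dots,\lambda_n)g^{-1}$.

A polynomial whose image is divisible by $\lambda_1$ vanishes on all singular diagonalizable matrices over $\overline{\F}_p$. These are dense in the irreducible hypersurface of singular matrices, so the polynomial is divisible by $\det Y$. The image of $\det Y$ is $\lambda_1$ times a unit. Repeating the argument, we see that a polynomial whose image is divisible by $\lambda_1^p$ is divisible by $(\det Y)^p$.

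It is therefore enough to extend scalars to $\mathcal O$ and show that $\lambda_1^p$ divides $H$. This property is invariant under conjugation. So we may assume that $Y=\diag(\lambda_1,\dots,\lambda_n)$ and that the entries of $X$ are linear forms in the $x_{ij}$.

\emph{Step 2: making $Z$ diagonal.} Let $\mathcal N$ be the nilpotent ideal generated by the $x_{ij}$. Suppose that $Z'$ is a conjugate of $Z$ with odd entries, that $Z'\equiv\epsilon Y$ modulo $\mathcal N$, and that its off-diagonal entries lie in $\mathcal N^r$. For $r=1$ we can take $Z'=Z$. For $i\neq j$ let $z_{ij}$ be the part of $Z'_{ij}$ of degree $r$ in the $x$'s. The elements $\lambda_i\pm\lambda_j$ are units of $\mathcal O$, so we can define a matrix $M$ with even entries by
\[
M_{ii}=0,\qquad M_{ij}=-\frac{\epsilon z_{ij}}{\lambda_i-(-1)^r\lambda_j}.
\]
Modulo $\mathcal N^{r+1}$ we have $(1+M)^{-1}Z'(1+M)\equiv Z'+\epsilon YM-M\epsilon Y$, and
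\[
(\epsilon YM-M\epsilon Y)_{ij}=\big(\lambda_i-(-1)^r\lambda_j\big)\epsilon M_{ij}=-z_{ij}.
\]
So the new conjugate has the same properties with $r+1$ in place of $r$. After finitely many steps we reach a diagonal matrix with entries $\epsilon\mu_j+\zeta_j$. Here $\mu_j$ is an even and $\zeta_j$ an odd element of $\mathcal O\otimes\Lambda(x_{ij})$, and $\mu_j$ has constant term $\lambda_j$.

\emph{Step 3: computing $H$.} We have $(\epsilon\mu_j+\zeta_j)^2=\mu_j^2$. The $p$-th power map is additive on the even part of the exterior algebra and kills its nonconstant monomials, so $\mu_j^p=\lambda_j^p$. All exponents of $Z$ in $H$ are even. Hence $H$ is conjugate to the diagonal matrix with entries
\[
\mu_j\Big(\sum_{i=0}^{n-1}c_i\lambda_j^{2n-2i-1}\Big)^p=\mu_j\,(-c_n/\lambda_j)^p ,
\]
where we used that $\lambda_j^2$ is an eigenvalue of $Y^2$. Since $c_n=\pm(\lambda_1\cdots\lambda_n)^2$, every $c_n/\lambda_j$ is divisible by $\lambda_1$. This proves the claim.
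\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(1) Let $k=2\lfloor m/2\rfloor+4n-4$. If $d+\ell=k+1$ and $\ell\leq m$, then $d\geq4n-4$, so $W_{d,\ell}=0$ by Cor.~\ref{cor:vanish}. By Prop.~\ref{prop:equivalence}, $s_{k+1}$ is an identity of $M_nE^m$. As $k$ is even, so is $s_k$, by Remark \ref{rem:parity}.

(2) The ideal in Prop.~\ref{prop:frobenius} is stable under the derivations $\partial/\partial y_{ij}$, and its elements vanish modulo $p$ at $Y=0$. So $p$ divides $S(G,f)$ whenever $|G|+\deg f=(2n-1)p+1$, and Prop.~\ref{prop:equivalence} applies.
\end{proof}

\begin{rem}
By Prop.~\ref{prop:equivalence}, $k_R(n,m)$ depends on $R$ only through its characteristic. In positive characteristic it is the maximum of $k_{\Z/q\Z}(n,m)$ over the prime powers $q$ dividing the characteristic. Our results therefore determine it for every ring of zero or squarefree characteristic. We do not determine it in general for $R=\Z/p^a\Z$ with $a\geq2$.
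\end{rem}

\appendix
\section{Proof of Prop. \ref{prop:equivalence}}\label{appendix}

The argument follows \cite[Appendix A]{BM}.

\begin{proof}[Proof of Prop. \ref{prop:equivalence}]
By multilinearity it suffices to test $s_k$ on elements $z_i=\omega_iU_i$, where $\omega_i$ is a monomial in $v_1,\dots,v_m$ and $U_i$ is a matrix unit. After reordering, $\omega_1,\dots,\omega_\ell$ have odd degree and the other $d=k-\ell$ monomials have even degree. If $\ell>m$, then every product of all the $\omega_i$ is zero, so assume $\ell\leq m$.

A permutation $\pi\in\mathfrak S_k$, written as a word, is determined by three data: the order $\pi'$ of the letters $1,\dots,\ell$, the order $\pi''$ of the other $d$ letters, and the lengths $\ell_0,\dots,\ell_d$ of the blocks into which the latter cut the former. Counting inversions gives
\[
\sgn(\pi)=\sgn(\pi')\sgn(\pi'')(-1)^{\ell_1+\ell_3+\cdots}.
\]
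Also $\omega_{\pi(1)}\cdots\omega_{\pi(k)}=\sgn(\pi')\,\omega_1\cdots\omega_k$. Therefore
\[
s_k(z_1,\dots,z_k)=\omega_1\cdots\omega_k\sum_{\pi\in\mathfrak S_k}\sgn(\pi'')(-1)^{\ell_1+\ell_3+\cdots}\,U_{\pi(1)}\cdots U_{\pi(k)}.
\]
The sum is alternating in $U_{\ell+1},\dots,U_k$, so it vanishes unless these are distinct. If they are, let $G$ be the ordered set of their positions, and let $f$ be the product of the variables $y_{ij}$ at the positions of $U_1,\dots,U_\ell$. By \eqref{eq:W} and the Leibniz rule, the sum equals $S(G,f)$. This shows that the condition is sufficient.

Conversely, every $G$ and every monomial $f$ of degree $\ell\leq m$ with $|G|+\ell=k$ arise in this way, with $\omega_i=v_i$ for $i\leq\ell$ and $\omega_i=1$ for $i>\ell$. As $v_1\cdots v_\ell$ belongs to an $R$-basis of $E^m$, the identity $s_k$ forces $S(G,f)=0$ in $M_nR$. The case of a general $f$ follows by linearity.
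\end{proof}

\end{document}
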